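\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Compactly supported solutions of the heat equation]
{Compactly supported solutions of the heat equation with critical and supercritical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study unique continuation for the equation $\partial_t u-\Delta u=Vu$ with $V\in L^r_tL^q_x$. It is known to hold when $2/r+d/q\le 2$, under a smallness assumption at the endpoint $L^\infty_tL^{d/2}_x$. We show that this assumption cannot be removed: there are nonzero real solutions with compact support in space and time whose potentials have endpoint norm arbitrarily close to the Sobolev constant, which is optimal for such solutions. We also construct smooth compactly supported solutions whenever $2/r+d/q>2$.
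\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

We consider the heat equation with a potential
\begin{equation}\label{e:PDE}
Pu:=\partial_t u-\Delta u=Vu\,,
\end{equation}
where $u=u(t,x)$ and $V=V(t,x)$ are real functions on $\R\times\R^d$. We assume that $V\in L^r_tL^q_x:=L^r(\R;L^q(\R^d))$ with $1\le r,q\le\infty$. By a \emph{solution} we mean a Lipschitz function $u$ with $\nabla^2u\in L^\infty$ which satisfies~\eqref{e:PDE} almost everywhere. The equation is preserved by the scaling
$$
u_\lambda(t,x)=u(\lambda^2t,\lambda x)\,,\qquad V_\lambda(t,x)=\lambda^2V(\lambda^2t,\lambda x)\,,
$$
and so is the norm of the potential when $2/r+d/q=2$.

\medskip

For $d\geq3$ and
\begin{equation}\label{e:range}
\frac2r+\frac dq\le2\,,
\end{equation}
unique continuation is well understood. Sogge~\cite{sogge} proved continuation from open sets for $r=q=(d+2)/2$. Escauriaza~\cite{esc} and Escauriaza and Vega~\cite{ev} proved that a solution of moderate growth cannot vanish to infinite order at a point unless it is zero at all earlier times. Their results cover the range~\eqref{e:range} when the norm of $V$ is small. Koch and Tataru~\cite{kt09} obtained local theorems for operators with rough coefficients, and Jeong, Lee and Ryu~\cite{jlr} allowed weak Lebesgue norms in space.

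In most of the range~\eqref{e:range} smallness costs nothing, because one can work on short time intervals. The exception is the endpoint
\begin{equation}\label{e:end}
(r,q)=(\infty,d/2)\,,
\end{equation}
where \cite{ev,kt09,jlr} all have to assume it. The elliptic theorem of Jerison and Kenig~\cite{jk}, for $V\in L^{d/2}$, has no such restriction. It is observed in~\cite{jlr} that a stationary example of Wolff~\cite{wolff} makes smallness necessary for strong unique continuation in the larger space $L^\infty_tL^{d/2,\infty}_x$. By~\cite{jk}, no stationary example can do the same in $L^\infty_tL^{d/2}_x$, and to our knowledge the question has remained open in this space.

\medskip

Our main result is that smallness at the endpoint is \emph{necessary}, even for continuation from open sets and for backward uniqueness. Let
$$
S_d=\inf_{0\ne\psi\in C^\infty_c(\R^d)}\frac{\|\nabla\psi\|^2_{L^2}}{\|\psi\|^2_{L^{2d/(d-2)}}}\quad\text{for $d\ge3$,}\qquad S_2=0\,.
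$$
In~\S\ref{s:endpoint} we construct, for every $d\ge2$ and $\eta>0$, a nonzero solution with \emph{compact support in $\R\times\R^d$} and
$$
\|V\|_{L^\infty_tL^{d/2}_x}\le S_d+\eta\,.
$$
It is smooth in space and Lipschitz in time. In~\S\ref{s:positive} we show that, for $d\ge3$, the constant $S_d$ cannot be lowered and the solution cannot be smooth in time as well.

\medskip

In~\S\ref{s:super} we treat the exponents
\begin{equation}\label{e:negrange}
\frac2r+\frac dq>2\,.
\end{equation}
For every $d\ge1$ we find a nonzero solution $u\in C^\infty_c(\R\times\R^d)$ whose potential belongs to all these spaces at once. Together with the classical energy estimate, the two examples give a complete classification: \emph{a nonzero compactly supported solution with $V\in L^r_tL^q_x$ exists if and only if \eqref{e:end} or~\eqref{e:negrange} holds.}

\medskip

The closest earlier examples are elliptic. Kenig and Nadirashvili~\cite{kn} constructed compactly supported solutions with $V\in L^1$, and Koch and Tataru~\cite{kt02} reached $V\in L^q$ for every $q<d/2$. From these works we take the idea of creating poles at very small scales, accumulating at the boundary of the support. Producing fast decay by passing to higher and higher frequencies is also a classical device, see for instance~\cite{miller}.

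Our construction has two stages. In~\S\ref{s:osc} we give an explicit compactly supported solution whose potential is far too large, but \emph{positive}. In~\S\ref{s:pulses} we replace this potential by a train of short pulses. Each pulse is a potential well with a bound state, so it can generate any prescribed amount of heat while keeping a fixed $L^{d/2}$ norm. The endpoint is reached by letting only one pulse act at a time, which has no elliptic counterpart.

\medskip

Throughout, $z=(t,x)$, and $B$ is the open unit ball of $\R^{1+d}$. We write $D^k$ for derivatives of order $k$ in $z$, and $\nabla^k$ for those in $x$. Convolutions are taken in $z$.

\section{Cases with no compactly supported solution}\label{s:positive}

We begin with the classical energy argument, see~\cite{lsu}.

\begin{thm}\label{t:energy}
Let $u$ be a compactly supported solution of~\eqref{e:PDE}. Assume one of the following:
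\begin{enumerate}
\item $V\in L^r_tL^q_x$, where \eqref{e:range} holds and $(r,q)\ne(\infty,d/2)$;
\item $d\ge3$ and $\|V\|_{L^\infty_tL^{d/2}_x}\le S_d$.
\end{enumerate}
Then $u=0$.
\end{thm}

\begin{proof}
Let $q'$ be the exponent conjugate to $q$, with $q=d/2$ in the second case. Testing the equation with $u$ gives, for almost every $t$,
$$
\frac12\frac{d}{dt}\|u\|_{L^2}^2+\|\nabla u\|_{L^2}^2\le\|V\|_{L^q}\|u\|^2_{L^{2q'}}\,.
$$
In the second case the right hand side is at most $\|\nabla u\|^2_{L^2}$. In the first case $\alpha=d/(2q)<1$, and the Gagliardo--Nirenberg and Young inequalities bound it by
$$
C\|V\|_{L^q}\|\nabla u\|_{L^2}^{2\alpha}\|u\|_{L^2}^{2-2\alpha}
\le\|\nabla u\|^2_{L^2}+C\|V\|_{L^q}^{1/(1-\alpha)}\|u\|_{L^2}^2\,.
$$
Here $1/(1-\alpha)\le r$ by~\eqref{e:range}. Since $u$ vanishes for very negative times, Gronwall's lemma concludes the proof in both cases.
\end{proof}

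The next result explains the regularity of our endpoint example, and is not needed for its construction. It relies on~\cite[Theorem 2]{kt09}, which after reversing time contains the following statement for $d\ge3$. There is $\eta_0=\eta_0(d)>0$ such that, if a smooth $u$ solves~\eqref{e:PDE} in a cylinder around $(t_0,x_0)$ where
$$
\|V\|_{L^1_tL^\infty_x+L^\infty_tL^{d/2}_x}\le\eta_0\,,
$$
and if $u(t_0,\cdot)$ vanishes to infinite order at $x_0$, then $u(t_0,\cdot)$ vanishes near $x_0$.

\begin{prop}\label{p:smooth}
Let $d\ge3$. If $u\in C^\infty_c(\R^{1+d})$ solves~\eqref{e:PDE} with $V\in L^\infty_tL^{d/2}_x$, then $u=0$.
\end{prop}

\begin{proof}
We may take $V=Pu/u$ on $\{u\ne0\}$ and $V=0$ elsewhere. By Fatou's lemma, $m(t)=\int|V(t,x)|^{d/2}dx$ is lower semicontinuous, hence bounded for all $t$. Its points of continuity are dense by Baire's theorem. If $u\ne0$, we can therefore choose one such point $t_0$ with $u(t_0,\cdot)\not\equiv0$.

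Choose a compact set $A\subset\{u(t_0,\cdot)\ne0\}$ with $\|V(t_0,\cdot)\|_{L^{d/2}(\R^d\setminus A)}<\eta_0/2$. For $t$ near $t_0$ and $x\in A$, the function $V$ is continuous and bounded. As $m$ is continuous at $t_0$, we still have $\|V(t,\cdot)\|_{L^{d/2}(\R^d\setminus A)}<\eta_0/2$ for $t$ near $t_0$. Hence the quoted theorem applies on a short time interval. It shows that the interior of $\{u(t_0,\cdot)=0\}$ is closed. This set is nonempty, so $u(t_0,\cdot)\equiv0$, a contradiction.
\end{proof}

\section{An oscillating solution with a positive potential}\label{s:osc}

For $z\in B$ and a large constant $\lambda$ we set
$$
\omega(z)=\frac1{1-|z|^2}\,,\qquad\Phi(z)=\lambda\,x_1\,\omega(z)^2\,.
$$

\begin{lem}\label{l:osc}
There are $\lambda\ge1$, a function $U\in C^\infty_c(\R^{1+d})$ supported in $\overline B$, and a function $W\in C^\infty(B)$ such that, in $B$,
\begin{gather}
PU=WU\,,\qquad 0<W\le C\omega^6\,,\label{e:W}\\
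|U|\ge e^{-1-\omega}|\sin\Phi|\,,\qquad|D^kU|\le C_k\,\omega^{3k}e^{-\omega}\,,\label{e:U}\\
\partial_{x_1}\Phi\ge1\,,\qquad|\Phi|\le C\omega^2\,,\qquad|D\Phi|\le C\omega^3\,.\label{e:Phi}
\end{gather}
Moreover $U$ has the same sign and the same zeros as $\sin\Phi$ in $B$.
\end{lem}

\begin{proof}
In the first two steps the constants do not depend on $\lambda\ge1$.

\medskip

\noindent{\bf Step 1: The formula.} Let $\kappa=|\nabla\Phi|$. Then
\begin{equation}\label{e:kappa}
\kappa\ge\partial_{x_1}\Phi=\lambda\omega^2+4\lambda x_1^2\omega^3\ge\lambda\omega^2\,.
\end{equation}
We define
$$
c=\frac{P\Phi+2\nabla\omega\cdot\nabla\Phi}{4\kappa^2}\,,\qquad
g=-\omega+c\sin2\Phi\,,\qquad U=e^g\sin\Phi\,.
$$
Differentiating,
$$
e^{-g}PU=\big(\kappa^2+Pg-|\nabla g|^2\big)\sin\Phi+\big(P\Phi-2\nabla g\cdot\nabla\Phi\big)\cos\Phi\,.
$$
The choice of $c$ makes the second bracket divisible by $\sin\Phi$:
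$$
\begin{aligned}
P\Phi-2\nabla g\cdot\nabla\Phi
&=4c\kappa^2(1-\cos2\Phi)-2\sin2\Phi\;\nabla c\cdot\nabla\Phi\\
&=\sin\Phi\,\big(8c\kappa^2\sin\Phi-4\cos\Phi\;\nabla c\cdot\nabla\Phi\big)\,.
\end{aligned}
$$
Thus $PU=WU$, where
\begin{equation}\label{e:Wformula}
W=\kappa^2+Pg-|\nabla g|^2+4c\kappa^2\sin2\Phi-4\cos^2\Phi\;\nabla c\cdot\nabla\Phi\,.
\end{equation}

\medskip

\noindent{\bf Step 2: Positivity of $W$.} We have $|D^k\omega|\le C_k\omega^{1+k}$, and hence
$$
|D^k\Phi|\le C_k\lambda\omega^{2+k}\le C_k\kappa\omega^k\,.
$$
It follows that $|D^k\nabla\Phi|\le C_k\kappa\omega^{2k}$ for all $k\ge0$, and then that $|D^k\kappa^{-2}|\le C_k\kappa^{-2}\omega^{2k}$. The $k$-th derivatives of the numerator of $c$ are bounded by $C_k\kappa\omega^{2+2k}$. Using~\eqref{e:kappa} we obtain
\begin{equation}\label{e:c}
|D^kc|\le C_k\kappa^{-1}\omega^{2+2k}\le C_k\lambda^{-1}\omega^{2k}\le C_k\lambda^{-1}\kappa^k\,.
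\end{equation}
Consequently $|\nabla g|\le C\kappa/\lambda$ and $|\partial_tg|+|\Delta g|\le C\kappa^2/\lambda$. Now~\eqref{e:Wformula} gives $|W-\kappa^2|\le C\kappa^2/\lambda$.

\medskip

\noindent{\bf Step 3: Conclusion.} We fix $\lambda$ so large that $|c|\le1$ and $\kappa^2/2\le W\le2\kappa^2$. This gives~\eqref{e:W}, \eqref{e:Phi} and the lower bound in~\eqref{e:U}. For $k\ge1$ the $k$-th derivatives of $\omega$, $\Phi$ and $c$ are bounded by $C_k\omega^{3k}$, which gives the upper bound in~\eqref{e:U}. In particular, the extension of $U$ by zero is smooth.
\end{proof}

\section{Concentration of the potential into pulses}\label{s:pulses}

We call $Q\in C^\infty_c(\R^d)$ \emph{admissible} if $Q\ge0$, its support is contained in $\{|x|\le1\}$, and
$$
\int_{\R^d}|\nabla\psi|^2\,dx<\int_{\R^d}Q\psi^2\,dx\qquad\text{for some $\psi\in C^\infty_c(\R^d)$.}
$$
For instance, a large multiple of a nonnegative bump function is admissible. In this section $Q$ is a fixed admissible function. The constants $C$ and $C_k$ depend only on $d$, $Q$ and $k$. We denote by $\Gamma$ the heat kernel, extended by zero to $t\le0$.

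\subsection{A single pulse}

The following lemma says that $Q$ can produce any amount of heat out of the constant state $1$, even if it is switched off on a prescribed set of times.

\begin{lem}\label{l:pulse}
Let $M>0$ and let $E\subset\R$ be measurable with $|E|\le1$. Then there are $T\le C\log(2+M)$ and a function $f\ge0$, supported in $[0,T]\times\{|x|\le1\}$, such that
\begin{equation}\label{e:pulse}
\int f\,dz=M\,,\qquad f\le\ind_{\R\setminus E}(t)\,Q(x)\,(1+\Gamma*f)\,,\qquad
\|\nabla^kf\|_{L^\infty}\le(2+M)^{C_k}\,.
\end{equation}
If $E=\emptyset$, then $f$ is smooth and the last bound also holds for $D^kf$.
\end{lem}

\begin{proof}
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$. For $T\ge0$ let
$$
\theta(t)=\chi(t)\chi(T-t)\ind_{\R\setminus E}(t)\,.
$$
Let $h$ be the bounded solution of $Ph=\theta Qh$ which equals $1$ for $t\le0$, and set $f=\theta Qh$. Then $h=1+\Gamma*f\ge1$, which gives the second property in~\eqref{e:pulse}. The mass $M(T)=\int f\,dz$ depends continuously on $T$, and $M(0)=0$.

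Since $Q$ is admissible, $-\Delta-Q$ has a negative lowest eigenvalue $-\gamma$, with a smooth eigenfunction $0<\psi_0\le1$. The function
$$
\underline h(t,x)=\psi_0(x)\exp\Big(\gamma t-\|Q\|_{L^\infty}\int_0^t(1-\theta(t'))\,dt'\Big)
$$
satisfies
$$
P\underline h=\big(Q-\|Q\|_{L^\infty}(1-\theta)\big)\underline h\le\theta Q\underline h\,,\qquad\underline h(0,\cdot)\le1\,.
$$
Hence $h\ge\underline h$ for $t\ge0$. Since $\int_0^T(1-\theta)\,dt\le3$, we have $h\ge e^{\gamma t}\psi_0/C$ for $0\le t\le T$. If $T\ge4$ we also have $\int_{T-4}^T\theta\,dt\ge1$, and so $M(T)\ge e^{\gamma T}/C$. We can therefore choose $T\le C\log(2+M)$ with $M(T)=M$.

Finally, Duhamel's formula gives
$$
\|h(t)\|_{C^k(\R^d)}\le1+C_k\int_0^t\|h(t')\|_{C^k(\R^d)}\,dt'\,.
$$
Thus $\|h(t)\|_{C^k(\R^d)}\le e^{C_kT}\le(2+M)^{C_k}$ for $t\le T$. If $E=\emptyset$, the derivatives of $\theta$ are bounded independently of $T$, and the equation controls the time derivatives of $h$ as well.
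\end{proof}

We also need a truncated heat kernel. Fix $\zeta\in C^\infty_c(B)$ with $0\le\zeta\le1$ and $\zeta=1$ for $|z|\le1/2$. For $0<\rho\le1$ let $\Gamma_\rho(t,x)=\zeta(t/\rho^2,x/\rho)\,\Gamma(t,x)$. Then
\begin{equation}\label{e:trunc}
P\Gamma_\rho=\delta_0-\varphi_\rho\,,\qquad\varphi_\rho(t,x)=\rho^{-d-2}\varphi(t/\rho^2,x/\rho)\,,
\end{equation}
where $\varphi\in C^\infty_c(B)$ has integral $1$. Both $\Gamma_\rho$ and $\varphi_\rho$ are supported in $\{|z|\le\rho\}$, and
\begin{equation}\label{e:trunc2}
\begin{gathered}
\Gamma_\rho\ge0\,,\qquad\Gamma_\rho=\Gamma\ \text{ for }|z|\le\rho^2/2\,,\qquad\|\Gamma_\rho\|_{L^1}\le1\,,\\
\|\varphi_\rho\|_{L^1}\le C\,,\qquad\|D\varphi_\rho\|_{L^\infty}\le C\rho^{-d-4}\,.
\end{gathered}
\end{equation}

\subsection{A train of pulses}

Given an integer $K\ge2d+6$ and a small $\sigma>0$, we define for $n\ge0$
\begin{equation}\label{e:scales}
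s_n=\sigma^{(3/2)^n}\,,\qquad\rho_n=s_n^4\,,\qquad\ell_n=\rho_n^{d+5}\,,\qquad\eps_n=\ell_n^{K+n}\,.
\end{equation}
For any fixed $C$, if $\sigma$ is small enough in terms of $C$ and $K$, then
\begin{equation}\label{e:small}
C\,2^{Cn}s_n\le1\qquad\text{and}\qquad C\log(1/\eps_n)<1/\ell_n\qquad\text{for all $n\ge0$.}
\end{equation}
We use this for finitely many values of $C$. On the other hand $\log(1/\eps_n)=o(2^n)$, so that
\begin{equation}\label{e:summable}
\sum_n\eps_n^{-A}\exp(-2^{n-1})<\infty\qquad\text{for every $A>0$.}
\end{equation}

\begin{prop}\label{p:train}
Let $\sigma$ be small enough in terms of $d$, $Q$ and $K$. For every $n\ge0$ there are finitely many points $x_{n,j}\in\R^d$ and pairwise disjoint intervals $I_{n,j}$, with
\begin{equation}\label{e:length}
\sum_j|I_{n,j}|\le\eps_n^2\,\ell_n^{-d-3}\,,
\end{equation}
for which the following holds. Make either of the two choices
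$$
\text{\rm(A)}\quad E_n=\emptyset\ \text{ for all $n$,}\qquad\qquad
\text{\rm(B)}\quad E_n=\bigcup_{m>n}\bigcup_jI_{m,j}\ \text{ for all $n$.}
$$
Then there is a solution $u$ of~\eqref{e:PDE} with a potential $V$ such that:
\begin{enumerate}
\item $u$ and $V$ are supported in $\overline B$, $|u|\ge|U|$, and $\nabla^ku$ is Lipschitz on $\R^{1+d}$ for every $k\ge0$;
\item in case {\rm(A)}, $u\in C^\infty_c(\R^{1+d})$ and $V\in C^\infty(B)$;
\item setting $Q_{n,j}(x)=\eps_n^{-2}Q\big((x-x_{n,j})/\eps_n\big)$, we have
\begin{equation}\label{e:V}
|V(t,x)|\le V_0(t,x)+\sum_{n,j}\ind_{I_{n,j}\setminus E_n}(t)\,Q_{n,j}(x)\,.
\end{equation}
\end{enumerate}
Here $V_0$ is supported in $\overline B$. For every $q<\infty$, the norm $\|V_0\|_{L^\infty_tL^q_x}$ is finite and tends to $0$ as $\sigma\to0$.
\end{prop}

\begin{proof}
We regard $F=PU=WU$ as a source term. We split it into small pieces and replace each piece by a pulse with the same integral. Since $W>0$, each pulse has the sign of $U$. It can therefore be generated from $U$, and it creates no new zeros.

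\medskip

\noindent{\bf Step 1: Decomposition of the source.} In $B$ we set
$$
\xi_n=\big(1-|\log_2\omega-n|\big)_+\,,\qquad
\beta_n=\min\big\{1,(|\sin\Phi|/s_n-1)_+\big\}\,,\qquad F_n=\xi_n\beta_nF\,.
$$
Then $\sum_{n\ge0}\xi_n=1$, and $F_n$ is a Lipschitz function supported in the compact set
$$
\Omega_n=\{z\in B:\ 2^{n-1}\le\omega\le2^{n+1},\ |\sin\Phi|\ge s_n\}\,.
$$
For $z_0\in\Omega_n$ let
$$
B_n(z_0)=\{|z-z_0|\le4\rho_n\}\,,\qquad a_n(z_0)=\frac{s_n}{20}\,e^{-\omega(z_0)}\,.
$$
On $B_n(z_0)$ we have $1-|z|^2\ge2^{-n-1}-12\rho_n\ge2^{-n-2}$, so $|D\omega|+|D\Phi|\le C2^{3n}$ there. By~\eqref{e:small}, on this ball $|\omega-\omega(z_0)|\le1$ and $|\Phi-\Phi(z_0)|\le s_n/2$. Lemma~\ref{l:osc} then shows that $U$ has constant sign on $B_n(z_0)$, and that
\begin{equation}\label{e:local}
|U|\ge a_n(z_0)\,,\qquad|F_n|+|DF_n|\le C2^{9n}s_n^{-2}a_n(z_0)\qquad\text{on $B_n(z_0)$.}
\end{equation}

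\medskip

\noindent{\bf Step 2: Choice of the points and of the intervals.} We fix $n$ and drop it from the notation when possible. Partition $\R^{1+d}$ into cubes of side $\ell$. Let $A_1,\dots,A_N$ be those on which $F_n$ has nonzero $L^1$ norm, so that $N\le\ell^{-d-2}$. Pick $z_j=(t_j,x_j)\in A_j\cap\Omega_n$ and set
$$
a_j=a_n(z_j)\,,\qquad m_j=\int_{A_j}|F_n|\,dz\,,\qquad\varsigma_j=\operatorname{sign}U(z_j)\,.
$$
We have $A_j\subset B_n(z_j)$. Since $W>0$, it follows that $\int_{A_j}F_n\,dz=\varsigma_jm_j$. By~\eqref{e:local} and~\eqref{e:small}, $m_j\le s^{-3}a_j$.

Let $\tau=\eps^2/\ell$. Let $t_j^*$ be the first element of $\tau(j+N\mathbb Z)$ with $t_j^*\ge t_j$, and let $I_j=[t_j^*,t_j^*+\tau)$. These intervals are disjoint, because the indices $j$ are distinct modulo $N$. Their total length is
$$
N\tau\le\eps^2\ell^{-d-3}\le\eps^{3/2}\,,
$$
where we have used $K\ge2d+6$. This proves~\eqref{e:length}, and shows that $I_j\subset[t_j,t_j+2\eps^{3/2}]$.

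The intervals, and hence the sets $E_n$, are now defined for all $n$. Since $\eps_{m+1}\le\eps_m^{3/2}$, for small $\sigma$ we have in both cases
\begin{equation}\label{e:En}
|E_n|\le\sum_{m>n}\eps_m^{3/2}\le2\eps_n^{9/4}\le\eps_n^2\,.
\end{equation}

\medskip

\noindent{\bf Step 3: Definition of the pulses.} We apply Lemma~\ref{l:pulse} with
$$
M=\frac{m_j}{a_j\eps^d}\,,\qquad E=\eps^{-2}(E_n-t_j^*)\,,
$$
which is allowed by~\eqref{e:En}. This gives a time $T_j$ and a function $f_j$. As $2+M\le\eps^{-d-1}$, we obtain $T_j<1/\ell$ from~\eqref{e:small}. Define
$$
\mu_j(t,x)=\frac{a_j}{\eps^2}\,f_j\Big(\frac{t-t_j^*}{\eps^2},\frac{x-x_j}{\eps}\Big)\,,\qquad w_j=\Gamma_\rho*\mu_j\ge0\,.
$$
Then $\int\mu_j\,dz=m_j$, and $\mu_j$ is supported in
$$
I_j\times\{|x-x_j|\le\eps\}\subset\{|z-z_j|\le\ell\}\,.
$$
In particular $w_j$ is supported in $\{|z-z_j|\le2\rho\}$. Since $2\ell\le\rho^2/2$, by~\eqref{e:trunc2} we have $w_j=\Gamma*\mu_j$ on the support of $\mu_j$. Rescaling~\eqref{e:pulse} and using~\eqref{e:local}, we find
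\begin{equation}\label{e:key}
0\le\mu_j\le\ind_{I_j\setminus E_n}\,Q_{n,j}\,(a_j+w_j)\le\ind_{I_j\setminus E_n}\,Q_{n,j}\,(|U|+w_j)\,.
\end{equation}
Moreover, by~\eqref{e:trunc},
\begin{equation}\label{e:Pw}
Pw_j=\mu_j-\varphi_\rho*\mu_j\,.
\end{equation}

\medskip

\noindent{\bf Step 4: Definition and regularity of $u$.} We set
$$
u=U+\sum_{n,j}\varsigma_{n,j}\,w_{n,j}\,.
$$
The support of $w_{n,j}$ is a compact subset of $B\cap\{\varsigma_{n,j}U>0\}$, on which $\omega\ge2^{n-1}-1$. Hence the sum is locally finite in $B$, $u=U$ near every zero of $U$ in $B$, and
\begin{equation}\label{e:absu}
|u|=|U|+\sum_{n,j}w_{n,j}\,.
\end{equation}
Lemma~\ref{l:pulse} gives $\|\nabla^k\mu_j\|_{L^\infty}\le a_j\eps^{-C_k}$, and we know that $a_j\le\exp(-2^{n-1})$. Using~\eqref{e:trunc2}, \eqref{e:Pw} and the bound on $N$, we deduce that
$$
\sum_j\Big(\|\nabla^kw_{n,j}\|_{L^\infty}+\|\partial_t\nabla^kw_{n,j}\|_{L^\infty}\Big)\le\eps_n^{-C_k}\exp(-2^{n-1})\,.
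$$
This is summable in $n$ by~\eqref{e:summable}. Therefore $\nabla^ku$ is Lipschitz on $\R^{1+d}$ for every $k$. In case~(A) the same bound holds for $D^kw_{n,j}$, and $u$ is smooth.

\medskip

\noindent{\bf Step 5: Estimate of the error.} Let $R_n=F_n-\sum_j\varsigma_j\,\varphi_\rho*\mu_j$. We claim that
\begin{equation}\label{e:R}
|R_n|\le s_n|U|\,.
\end{equation}
It suffices to consider a point $z$ with $|z-z_0|\le2\rho$ for some $z_0\in\Omega_n$, because $R_n$ vanishes elsewhere. We write
$$
R_n=(F_n-\varphi_\rho*F_n)+\sum_j\varphi_\rho*\nu_j\,,\qquad\nu_j=\ind_{A_j}F_n-\varsigma_j\mu_j\,.
$$
At $z$, the first term is bounded by $C\rho\,\|DF_n\|_{L^\infty(B_n(z_0))}$.

Each $\nu_j$ has integral zero, has $L^1$ norm at most $2m_j$, and is supported within distance $C\ell$ of $z_j$. Thus
$$
|\varphi_\rho*\nu_j(z)|\le C\ell\rho^{-d-4}m_j=C\rho\,m_j\,.
$$
This term vanishes unless $|z-z_j|\le\rho+C\ell$, and in that case $A_j\subset B_n(z_0)$. So the sum over $j$ is bounded by $C\rho\int_{B_n(z_0)}|F_n|\,dz$. By~\eqref{e:local}, \eqref{e:scales} and~\eqref{e:small},
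$$
|R_n(z)|\le C2^{9n}\rho\,s^{-2}a_n(z_0)=C2^{9n}s^2a_n(z_0)\le s\,a_n(z_0)\le s\,|U(z)|\,,
$$
which is~\eqref{e:R}.

\medskip

\noindent{\bf Step 6: The potential.} We define $V=Pu/u$ where $U\ne0$, $V=W$ at the zeros of $U$ in $B$, and $V=0$ outside $B$. By Step~4, equation~\eqref{e:PDE} holds almost everywhere, and $V\in C^\infty(B)$ in case~(A). Adding up~\eqref{e:Pw}, we have in $B$
$$
Pu=\sum_{n,j}\varsigma_{n,j}\,\mu_{n,j}+\sum_nR_n+\sum_n\xi_n(1-\beta_n)WU\,.
$$
We divide by $u$ and use~\eqref{e:key}, \eqref{e:absu} and~\eqref{e:R}. This gives~\eqref{e:V} with
$$
V_0=\ind_B\sum_n\big(s_n+\xi_n(1-\beta_n)W\big)\,.
$$
The function $\xi_n(1-\beta_n)W$ is bounded by $C2^{6n}$, and it vanishes outside the set
$$
\{\omega\le2^{n+1},\ |\sin\Phi|\le2s_n\}\,.
$$
Every line in the direction $x_1$ meets $\{\omega\le2^{n+1}\}$ in an interval, on which $\partial_{x_1}\Phi\ge1$ and $|\Phi|\le C4^n$ by~\eqref{e:Phi}. Hence every time slice of the above set has measure at most $C4^ns_n$. We conclude that
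$$
\|V_0\|_{L^\infty_tL^q_x}\le C\sum_n\Big(s_n+2^{6n}(4^ns_n)^{1/q}\Big)\,.
$$
For $q<\infty$ the series converges, and its sum tends to $0$ as $\sigma\to0$.
\end{proof}

\section{First example: supercritical potentials}\label{s:super}

Choice~(A) shows that the range~\eqref{e:range} cannot be enlarged.

\begin{thm}\label{t:super}
Let $d\ge1$, let $1\le r,q\le\infty$ satisfy~\eqref{e:negrange}, and let $\eta>0$. Then there is a real solution $u\in C^\infty_c(\R^{1+d})$ of~\eqref{e:PDE}, supported in $\overline B$, such that $u(t,\cdot)\not\equiv0$ for every $|t|<1$ and
$$
\|V\|_{L^r_tL^q_x}\le\eta\,.
$$
The potential $V$ is smooth in $B$, vanishes outside $B$, and belongs to every space $L^{\tilde r}_tL^{\tilde q}_x$ with $2/\tilde r+d/\tilde q>2$.
\end{thm}

\begin{proof}
Let $\delta=2/r+d/q-2>0$, and note that $q<\infty$. Fix an admissible $Q$ and an integer $K\ge2d+6$ with $\delta K\ge d+4$. We apply Proposition~\ref{p:train} with choice~(A). Since $|u|\ge|U|$, the solution is nontrivial at every time $|t|<1$.

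For fixed $n$ the intervals $I_{n,j}$ are disjoint, so~\eqref{e:length} gives
\begin{equation}\label{e:gen}
\Big\|\sum_j\ind_{I_{n,j}}Q_{n,j}\Big\|_{L^r_tL^q_x}
\le\big(\eps_n^2\ell_n^{-d-3}\big)^{1/r}\eps_n^{d/q-2}\|Q\|_{L^q}
\le\ell_n^{\,\delta(K+n)-d-3}\|Q\|_{L^q}\,.
\end{equation}
By~\eqref{e:V} and the choice of $K$,
$$
\|V\|_{L^r_tL^q_x}\le2\|V_0\|_{L^\infty_tL^q_x}+\|Q\|_{L^q}\sum_n\ell_n\,.
$$
This is at most $\eta$ when $\sigma$ is small. For any other pair $(\tilde r,\tilde q)$ in the range~\eqref{e:negrange}, estimate~\eqref{e:gen} holds with the corresponding $\tilde\delta>0$, and it is still summable in $n$.
\end{proof}

\section{Second example: the endpoint}\label{s:endpoint}

At the endpoint all pulses have the same norm, however small their scale. With choice~(B), each pulse is switched off whenever a finer one is active.

\begin{thm}\label{t:end}
Let $d\ge2$ and $\eta>0$. Then there is a real solution $u$ of~\eqref{e:PDE}, supported in $\overline B$, such that $u(t,\cdot)\not\equiv0$ for every $|t|<1$ and
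$$
\|V\|_{L^\infty_tL^{d/2}_x}\le S_d+\eta\,.
$$
Moreover $\nabla^ku$ and $\partial_t\nabla^ku$ are bounded on $\R^{1+d}$ for every $k\ge0$.
\end{thm}

\begin{proof}
\noindent{\bf Step 1: Choice of $Q$.} We claim that there is an admissible $Q$ with $\|Q\|_{L^{d/2}}\le S_d+\eta/2$.

If $d=2$, there are test functions which equal $1$ on the unit ball and have arbitrarily small Dirichlet integral. Hence every nonzero $Q\geq0$ in $C^\infty_c(\{|x|<1\})$ is admissible.

If $d\ge3$, by scaling we can choose $\psi\in C^\infty_c(\{|x|<1\})$ with
$$
\|\psi\|_{L^{2d/(d-2)}}=1\,,\qquad\|\nabla\psi\|^2_{L^2}<S_d+\eta/2\,.
$$
The function $Q_0=(S_d+\eta/2)|\psi|^{4/(d-2)}$ satisfies
$$
\|Q_0\|_{L^{d/2}}=\int_{\R^d}Q_0\psi^2\,dx=S_d+\eta/2\,.
$$
A sufficiently fine mollification of $Q_0$ is then admissible, and its norm is no larger.

\medskip

\noindent{\bf Step 2: Bound on $V$.} We apply Proposition~\ref{p:train} with this $Q$, with $K=2d+6$, and with choice~(B). The sets $I_{n,j}\setminus E_n$ are pairwise disjoint as both indices vary. Indeed, for equal $n$ the intervals are disjoint, while for $m>n$ we have $I_{m,i}\subset E_n$. At each time, therefore, at most one term of the sum in~\eqref{e:V} is nonzero. Since $\|Q_{n,j}\|_{L^{d/2}}=\|Q\|_{L^{d/2}}$, we obtain
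$$
\|V\|_{L^\infty_tL^{d/2}_x}\le\|Q\|_{L^{d/2}}+\|V_0\|_{L^\infty_tL^{d/2}_x}\le S_d+\eta
$$
for small $\sigma$. The remaining assertions follow from Proposition~\ref{p:train}(1).
\end{proof}

\begin{rem}
The solution in Theorem~\ref{t:end} vanishes for $|t|\ge1$ and for $|x|\ge1$. It thus contradicts forward uniqueness, backward uniqueness, and both weak and strong unique continuation. It lies in the Sobolev classes used in~\cite{ev,kt09,jlr}, and it solves the homogeneous Dirichlet and Neumann problems in any cylinder containing $\overline B$.

For $d\ge3$, Theorem~\ref{t:energy} shows that $S_d$ is the exact threshold for the existence of compactly supported solutions. We do not determine the best constant for backward uniqueness alone, or for unique continuation alone.
\end{rem}

\begin{rem}
Let $d\ge3$. The equation studied in~\cite{kt09} also contains first order terms. Setting $b=\nabla\Delta^{-1}V$, our solutions satisfy
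$$
\partial_tu-\Delta u=\operatorname{div}(bu)-b\cdot\nabla u
$$
in the sense of distributions. In Theorem~\ref{t:end} we have $b\in L^\infty_tL^d_x$, by the Hardy--Littlewood--Sobolev inequality.

Now let $2/r+d/p>1$. We can choose $q\in[1,p]$ satisfying~\eqref{e:negrange} and $1/q<1/p+1/d$. Young's inequality then shows that, in Theorem~\ref{t:super}, the restriction of $b$ to $\{|x|<2\}$ belongs to $L^r_tL^p_x$. When both first order terms are allowed, unique continuation therefore fails for every pair of exponents beyond the Ladyzhenskaya--Prodi--Serrin range, and also for large coefficients at its endpoint $(r,p)=(\infty,d)$.
\end{rem}

\end{document}
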